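\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\begin{document}

\title{Exact onset and growth of synchronization in gradient networks of coupled phase oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Kuramoto model on large, densely connected, uncorrelated networks whose couplings carry a gradient from large-degree to small-degree nodes. The critical coupling is obtained in closed form. On scale-free networks it tends to zero at maximal gradient for every degree exponent above three, whereas the existing mean-field estimate stays positive. Above the onset the in-phase state is unique and has no growing mode, and the gradient raises the coherence at {\em every degree and every coupling strength}. For nonnegative gradients, any mean-preserving spread of the degrees advances the onset. We also find the optimal weighting with the same cost and weight contrast, which outperforms the gradient by an unbounded factor.
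\end{abstract}


\maketitle

How the structure of a network controls the synchronization of its nodes is a central question in the study of collective dynamics \cite{REVIEW}. For non-identical phase oscillators the basic quantity is the critical coupling at which coherence first appears. Restrepo, Ott and Hunt related it to the largest eigenvalue of the coupling matrix and, by a further mean-field (MF) approximation, to the node strengths \cite{ROH}. Chiba and Medvedev established the eigenvalue criterion and the local bifurcation for symmetric graph limits \cite{CM}. The synchronized state far from the onset is well understood for all-to-all coupling \cite{MS,DFG}. Its order parameter can also be calculated when each coupling is a product of a sender factor and a receiver factor \cite{RANKONE}.

Gradient couplings are neither symmetric nor of product form. They were introduced to enhance the synchronization of identical oscillators \cite{GRADIENT}, and Wang, Guan, Lai and Lai applied them to non-identical ones \cite{WGLL}. From the MF approximation and simulations of scale-free networks, these authors concluded that the onset is advanced both by the gradient and by degree heterogeneity. Related weightings were later studied numerically \cite{LI}. In this paper we solve the model of Ref.~\cite{WGLL} in the limit of large uncorrelated networks, without the MF approximation. The solution corrects the critical coupling, extends the enhancement from the onset to the {\em whole synchronized branch}, and leads to a better weighting.

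The oscillators obey
\begin{equation}
\dot\theta_n=\omega_n+\varepsilon\sum_{m=1}^N C_{nm}\sin(\theta_m-\theta_n).
\label{model}
\end{equation}
The frequencies are drawn independently from a density $\rho$ that is continuous, even and nonincreasing for $\omega>0$, with a strict maximum at $0$. We write $\alpha=2/[\pi\rho(0)]$. For an undirected network with adjacency matrix $a_{nm}$ and degrees $k_n$, the gradient couplings are \cite{WGLL}
\begin{equation}
C_{nm}=\frac{k_ns_{nm}}{\sum_j s_{nj}},\quad
s_{nm}=a_{nm}[1+g\,{\rm sgn}(k_m-k_n)],
\label{C}
\end{equation}
with $-1<g<1$. The total input of node $n$ is $k_n$ for every $g$, so the coupling cost is fixed.

We label a node by the fraction $u\in(0,1)$ of all link ends that belong to nodes of larger degree, and denote its degree by $k(u)$. The limiting distribution of the (rescaled) degrees may be any distribution with no atoms and a finite second moment. Then $k(u)$ is positive and strictly decreasing, and $\int_0^1k\,du=\langle k^2\rangle/\langle k\rangle$, where $\langle\cdots\rangle$ is the average over nodes. In an uncorrelated network the labels of the neighbors of a node are uniformly distributed. Let $z(u,t)$ be the mean of $e^{i\theta}$ at label $u$. The continuum form of Eq.~(\ref{model}) is
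\begin{gather}
\dot\theta=\omega+\varepsilon k(u)\,{\rm Im}[h(u,t)e^{-i\theta}],\qquad h=Tz,
\label{cont}\\
(Tz)(u)=\frac{(1+g)\int_0^uz\,dv+(1-g)\int_u^1z\,dv}{\Omega(u)},
\label{T}
\end{gather}
where $\Omega(u)=1-g+2gu$. We first solve these equations and afterwards prove their relation to finite networks.

By an {\em in-phase state} we mean a stationary state with $h>0$, up to a common rotation, in which the locked oscillators sit at their stable phases and the others drift with their invariant densities. By Kuramoto's calculation \cite{MS}, these states are the positive solutions of
\begin{equation}
h=Tz,\qquad z=\Phi(\varepsilon kh),
\label{self}
\end{equation}
where
\begin{equation*}
\Phi(x)=x\psi(x),\qquad \psi(x)=\int_{-1}^1\rho(xy)\sqrt{1-y^2}\,dy .
\end{equation*}
The function $\Phi$ increases strictly and stays below $1$, while $\psi$ decreases strictly from $1/\alpha$ to $0$. Hence $\Phi$ has Lipschitz constant $1/\alpha$. The order parameter of Refs.~\cite{ROH,WGLL} is $r=\int_0^1h\,du$. We also use the degree-weighted order parameter $R=\int_0^1z\,du$.

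We start by turning $T$ into a differential equation. Define
\begin{equation*}
L=\ln\frac{1+g}{1-g},\quad w(u)=\frac{2g}{L\,\Omega(u)},\quad
\langle f\rangle_g=\int_0^1fw\,du,
\end{equation*}
with $w=1$ at $g=0$. The function $w$ is a probability density. For integrable $z$, the relation $h=Tz$ is equivalent to
\begin{equation}
h'=Lw\,(z-h),\qquad \langle z-h\rangle_g=0 .
\label{ode}
\end{equation}
This is immediate for $g=0$. For $g\ne0$ the first equation reads $(\Omega h)'=2gz$, and the second then reads $h(1)=h(0)$. Both follow from Eq.~(\ref{T}). Conversely, integrating over $(0,1)$ gives $h(0)=\int_0^1z\,du$, and integrating over $(0,u)$ then gives Eq.~(\ref{T}).

Now put $z=bh$, where $b(u)$ is integrable and may be complex. The first of Eqs.~(\ref{ode}) gives
\begin{equation}
h(u)=h(0)\exp\Big[L\int_0^u(b-1)w\,dv\Big].
\label{exp}
\end{equation}
If $\langle b\rangle_g=1$, this function solves $h=T(bh)$. Conversely, a nonzero solution requires $L(\langle b\rangle_g-1)\in2\pi i\mathbb Z$ for $g\neq0$, and $\langle b\rangle_0=1$ for $g=0$. In both cases
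\begin{equation}
h=T(bh),\ \ h\not\equiv0\quad\Longrightarrow\quad {\rm Re}\,\langle b\rangle_g=1 .
\label{key}
\end{equation}
For example, for $g\neq0$ the nonzero eigenvalues of the coupling operator $kT$ are $\Lambda/(1+2\pi ij/L)$, $j\in\mathbb Z$, where $\Lambda\equiv\langle k\rangle_g$. Up to a change of variable, this is the circle of eigenvalues known for the cascade matrices of ecology \cite{CASCADE}. We denote by $\phi$ the function (\ref{exp}) with $b=k/\Lambda$ and $h(0)=1$. It lies between two positive constants and satisfies $T(k\phi)=\Lambda\phi$.

The nonlinear problem is the case $b=\varepsilon k\psi(\varepsilon kh)$. For $R>0$, let $h_R$ solve
\begin{equation}
h'=Lw\,[\Phi(\varepsilon kh)-h],\qquad h(0)=R .
\label{branch}
\end{equation}
The right-hand side is Lipschitz in $h$, with a constant that is integrable in $u$. Thus $h_R$ is unique, and it is continuous and strictly increasing in $R$. By Eq.~(\ref{exp}), $h_R/R$ lies between positive constants independent of $R$. By Eqs.~(\ref{exp}) and (\ref{key}), the in-phase states are exactly those $h_R$ for which
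\begin{equation}
\varepsilon\,\langle k\,\psi(\varepsilon kh_R)\rangle_g=1 .
\label{balance}
\end{equation}
As $R$ goes from $0$ to $\infty$, the left-hand side decreases strictly and continuously from $\varepsilon\Lambda/\alpha$ to $0$, by dominated convergence. An in-phase state therefore exists if and only if $\varepsilon$ exceeds
\begin{equation}
\varepsilon_c=\frac{\alpha}{\Lambda}
=\frac{\ln[(1+g)/(1-g)]}{\pi\rho(0)\,g\displaystyle\int_0^1\frac{k(u)\,du}{1-g+2gu}},
\label{main}
\end{equation}
and it is then unique.

We next show that the complex eigenvalues cause no oscillatory instability. Consider the oscillators of frequency $\omega$ in a field $X(t)=\varepsilon kh$. Their stationary density is a point mass or a Poisson kernel. The flow preserves these forms, and the mean $\zeta$ of $e^{i\theta}$ obeys $\dot\zeta=i\omega\zeta+(X-X^*\zeta^2)/2$ \cite{OA}. In a constant field $x>0$ we have $\zeta=(i\omega+q)/x$. Here $q=\sqrt{x^2-\omega^2}$ is the boundary value of the branch with ${\rm Re}\,q>0$ in the upper half of the $\omega$ plane. Linearization gives
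\begin{equation*}
\delta\dot\zeta=-q\,\delta\zeta+(\delta X-\zeta^2\delta X^*)/2 .
\end{equation*}
Since $\rho$ is even, the real and imaginary parts of $\delta X$ decouple after averaging over $\omega$. For a mode proportional to $e^{\sigma t}$ with ${\rm Re}\,\sigma>0$, the responses of $z$ to these two parts are $\chi_-$ and $\chi_+$ respectively, where
\begin{equation*}
\chi_\pm(\sigma,x)=\int_{-\infty}^{\infty}\rho(\omega)\,\frac{1\pm\zeta^2}{2(\sigma+q)}\,d\omega .
\end{equation*}
These functions, and their analysis through the locked and drifting parts of a unimodal density, come from the all-to-all theory \cite{MS,OW}. What we need is the inequality
\begin{equation}
{\rm Re}\,\chi_\pm(\sigma,x)<\psi(x)\qquad({\rm Re}\,\sigma>0).
\label{passive}
\end{equation}

To prove it, we combine $\omega$ with $-\omega$ and write $\chi_\pm=\int_0^\infty\rho K_\pm\,d\omega$. For $\omega=x\sin\vartheta<x$,
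\begin{equation*}
K_+=\frac{2\cos^2\vartheta}{\sigma+x\cos\vartheta},\qquad
K_-=\frac{2\sin^2\vartheta}{\sigma+x\cos\vartheta}.
\end{equation*}
For $\omega>x$ we have $-1<\zeta^2<0$, and $K_\pm=(1\pm\zeta^2)\sigma/(\sigma^2+\omega^2-x^2)$ has positive real part. Define
\begin{equation*}
J_\pm(c)=\int_0^c\Big[\frac2x\sqrt{(1-\omega^2/x^2)_+}-{\rm Re}\,K_\pm\Big]d\omega ,
\end{equation*}
where $(y)_+=\max(y,0)$. For $0<c=x\sin\vartheta_0\le x$, the bound ${\rm Re}\,(\sigma+q)^{-1}<1/q$ gives $J_+(c)>0$ and
\begin{equation*}
J_-(c)>2\int_0^{\vartheta_0}(\cos^2\vartheta-\sin^2\vartheta)\,d\vartheta=\sin2\vartheta_0\ge0 .
\end{equation*}
For $c>x$, both $J_\pm$ decrease strictly. The function $(1\pm\zeta^2)/[2(\sigma+q)]$ is analytic in the upper half plane and behaves as $i/(2\omega)$ at infinity. Closing the contour gives $\int_0^\infty K_\pm\,d\omega=\pi/2$, that is, $J_\pm(\infty)=0$. Hence $J_\pm>0$ on $(0,\infty)$. Integration by parts now yields $\psi-{\rm Re}\,\chi_\pm=\int_0^\infty J_\pm\,(-d\rho)>0$, which is Eq.~(\ref{passive}). At $x=0$ we have $\chi_\pm=\frac12\int\rho\,d\omega/(\sigma-i\omega)$, and Eq.~(\ref{passive}) holds because a Poisson average of $\rho$ is smaller than $\rho(0)$.

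A growing mode is a nonzero solution of $\delta h=T(b\,\delta h)$ with $b=\varepsilon k\chi_\pm(\sigma,\varepsilon kh)$. For the in-phase state, Eqs.~(\ref{passive}) and (\ref{balance}) give ${\rm Re}\,\langle b\rangle_g<1$, so Eq.~(\ref{key}) excludes such a mode. For the incoherent state $h=0$ we get ${\rm Re}\,\langle b\rangle_g<\varepsilon/\varepsilon_c$, which excludes it when $\varepsilon\le\varepsilon_c$. On the positive $\sigma$ axis, $\chi_\pm(\sigma,0)$ is real and passes from $1/\alpha$ to $0$. When $\varepsilon>\varepsilon_c$, some $\sigma>0$ therefore gives $\langle b\rangle_g=1$, and incoherence is unstable.

We have reached our main result. {\em For all the degree and frequency distributions specified above and all $|g|<1$, incoherence has a growing mode if and only if $\varepsilon$ exceeds the value (\ref{main}). In exactly this range there is an in-phase state. It is unique, is given by Eqs.~(\ref{branch}) and (\ref{balance}), and has no growing mode.}

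We turn to the effect of the gradient. Let $g'>g$. Since $\partial_g(2g/\Omega)=2/\Omega^2>0$, the ratio $w_{g'}/w_g$ has a negative logarithmic derivative in $u$. The two densities thus cross at a single point $u_0$, and
\begin{equation*}
\Lambda(g')-\Lambda(g)=\int_0^1[k(u)-k(u_0)](w_{g'}-w_g)\,du>0 .
\end{equation*}
So $\varepsilon_c$ decreases strictly with $g$. As $g\to1$, $w$ concentrates at $u=0$ and $\Lambda$ tends to the largest degree.

To go beyond the onset, take the in-phase state at gradient $g$ and set $Q(u)=\int_0^u(z-R)\,dv$. For any gradient $g'$, Eq.~(\ref{T}) can be written as
\begin{equation}
T_{g'}z=R+\frac{2g'}{\Omega_{g'}}\,Q .
\label{Q}
\end{equation}
The profile $z(u)$ need not be monotonic, but we claim that $Q>0$ on $(0,1)$. By Eq.~(\ref{Q}) with $g'=g$ and the Lipschitz bound, $\Phi(\varepsilon kh)-\Phi(\varepsilon kR)=c(u)Q$ for an integrable function $c$. Therefore
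\begin{equation*}
\big(Qe^{-\int_0^uc}\big)'=e^{-\int_0^uc}\,[\Phi(\varepsilon k(u)R)-R].
\end{equation*}
The bracket decreases strictly with $u$, and $Q(0)=Q(1)=0$. So $Qe^{-\int c}$ first rises and then falls, which proves the claim.

For $g'>g$, Eq.~(\ref{Q}) now gives $T_{g'}z>h$ on $(0,1)$. The map $f\mapsto T_{g'}\Phi(\varepsilon kf)$ preserves order, so its iterates starting from $h$ increase. They are bounded by $1$ and converge to an in-phase state at $g'$, which is the unique one. {\em At every $\varepsilon>\varepsilon_c$, an increase of $g$ strictly raises $z(u)$ and $h(u)$ for all $0<u<1$, and hence both $r$ and $R$.}

We can now compare Eq.~(\ref{main}) with the MF estimate. That estimate replaces $\Lambda$ by $\langle d^{in}d^{out}\rangle/\langle d^{in}\rangle$, where $d^{in}$ and $d^{out}$ are the row and column sums of $C$. From Eq.~(\ref{T}) this ratio is
\begin{equation*}
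\Lambda_{\rm MF}=\int_0^1k\,(F-\ln\Omega)\,du,
\end{equation*}
with $2gF=(1+g)\ln(1+g)-(1-g)\ln(1-g)$. Both $F-\ln\Omega$ and $w$ equal $1+g(1-2u)+O(g^2)$, so the estimate is correct to first order in $g$. It fails for strong gradients. A degree distribution proportional to $k^{-\gamma}$, with $\gamma>3$, has $k(u)=k_{\min}u^{-\beta}$, where $\beta=1/(\gamma-2)$. In terms of the weight contrast $\Gamma=(1+g)/(1-g)$,
\begin{equation}
\Lambda=\frac{k_{\min}}{\ln\Gamma}\int_0^1\frac{u^{-\beta}\,du}{u+(\Gamma-1)^{-1}}
\simeq\frac{\pi k_{\min}}{\sin\pi\beta}\,\frac{\Gamma^\beta}{\ln\Gamma}
\label{sf}
\end{equation}
as $g\to1$, as is seen by rescaling $u$ by $\Gamma-1$. {\em The critical coupling thus vanishes as $(1-g)^{1/(\gamma-2)}\ln[1/(1-g)]$ for every $\gamma>3$.} In contrast, $\Lambda_{\rm MF}$ tends to the finite value $k_{\min}/(1-\beta)^2$. (The formula of Ref.~\cite{WGLL} has the fraction of nodes in place of $u$ inside $\Omega$, which multiplies this limit by $1+\beta$.)

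The effect of topology can be stated without assuming a power law. Let $u(\xi)$ be the share of link ends held by the fraction $\xi$ of nodes with the largest degrees. This function is concave, with $u'=k/\langle k\rangle$. A mean-preserving spread of the degrees is equivalent to a pointwise increase of $u(\xi)$ at fixed $\langle k\rangle$. For $g>0$, the substitution $y(\xi)=\sqrt{\Omega(u(\xi))}$ gives
\begin{equation}
\Lambda=\frac{2\langle k\rangle}{gL}\int_0^1y'(\xi)^2\,d\xi .
\label{lorenz}
\end{equation}
The function $y$ is concave, has fixed end values, and is raised by the spread. The new $y'$ therefore majorizes the old one, and the Hardy--Littlewood--P\'olya inequality \cite{HLP} shows that $\int y'^2d\xi$ increases. At $g=0$ the same conclusion follows from $\Lambda=\langle k^2\rangle/\langle k\rangle$. {\em For $g\ge0$, every mean-preserving spread of the degrees lowers $\varepsilon_c$.}

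The sign of $g$ matters here. At fixed mean degree the power law is $k=\langle k\rangle u^{-\beta}/(1+\beta)$, so $\partial_\beta\Lambda=\langle k\rangle(\langle-\ln u\rangle_g-1)$ at $\beta=0$. For $g<0$ the density $w$ is increasing and this derivative is negative. Weak heterogeneity then delays the onset.

We now ask whether the gradient is the best use of a given contrast $\Gamma>1$. We allow any kernel $1\le S(u,v)\le\Gamma$, with
$h(u)=\int S(u,v)z(v)\,dv/\int S(u,v)\,dv$. These are all the weightings in which each node keeps its total input and its incoming weights differ by a factor of at most $\Gamma$. For integrable $f$, let $E[f]$ be the unique solution $E$ of
\begin{equation*}
\Gamma\int_0^1(f-E)_+\,dv=\int_0^1(E-f)_+\,dv .
\end{equation*}
This is an expectile of $f$, and it has the known representation \cite{EXPECTILE}
\begin{equation}
E[f]=\max_{1\le S\le\Gamma}\frac{\int Sf\,dv}{\int S\,dv}.
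\label{dual}
\end{equation}
Indeed $\int S(f-E)\,dv\le0$, with equality when $S=\Gamma$ on $\{f>E\}$ and $S=1$ elsewhere.

For an in-phase state of any such weighting, $M=\sup h$ satisfies $M\le E[\Phi(\varepsilon kM)]$, that is,
\begin{equation}
1\le\varepsilon E[k\psi(\varepsilon kM)].
\label{opt}
\end{equation}
The right-hand side decreases strictly and continuously in $M$, from $\varepsilon k_*/\alpha$ to $0$, where $k_*=E[k]$. Hence $\varepsilon>\alpha/k_*$ and $r\le M\le M_*$, where $M_*$ gives equality in Eq.~(\ref{opt}). Both bounds are attained by two-level weightings. Giving weight $\Gamma$ to the senders with $\Phi(\varepsilon kM_*)>M_*$, and weight $1$ to the rest, produces the state $h\equiv M_*$. Giving weight $\Gamma$ to the senders with $k>k_*$ produces an in-phase state for every $\varepsilon>\alpha/k_*$. {\em The earliest in-phase onset at contrast $\Gamma$ is therefore}
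\begin{equation}
\varepsilon_*=\frac{\alpha}{k_*},\qquad
\Gamma\langle k(k-k_*)_+\rangle=\langle k(k_*-k)_+\rangle .
\label{best}
\end{equation}

The gradient falls short of this optimum, by at most a logarithmic factor:
\begin{equation}
1<\frac{\varepsilon_c}{\varepsilon_*}\le\frac{\Gamma\ln\Gamma}{\Gamma-1}.
\label{gap}
\end{equation}
For the first inequality, evaluate $\Lambda\phi=T(k\phi)$ at the maximum of $\phi$. Since $\phi$ is not constant, $\Lambda<Tk\le k_*$ there. For the second, let $f$ be the indicator of $(0,p)$. Then
\begin{equation*}
E[f]=\frac{\Gamma}{\Gamma-1}\Big[1-\frac{\Omega(0)}{\Omega(p)}\Big]
\le\frac{\Gamma}{\Gamma-1}\ln\frac{\Omega(p)}{\Omega(0)},
\end{equation*}
and the last logarithm equals $\langle f\rangle_g\ln\Gamma$. The bound extends to $k$, because $k$ is a positive superposition of such indicators and $E$ is subadditive by Eq.~(\ref{dual}).

Scale-free networks realize the logarithm. For them $\int(k-k_*)_+du=k_*p\beta/(1-\beta)$, with $p=(k_{\min}/k_*)^{1/\beta}$. As $\Gamma\to\infty$ we have $\int(k_*-k)_+du\simeq k_*$, and so $k_*\simeq k_{\min}[\beta\Gamma/(1-\beta)]^\beta$. By Eq.~(\ref{sf}), $\varepsilon_c/\varepsilon_*$ grows in proportion to $\ln\Gamma$.

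It remains to connect Eq.~(\ref{T}) with finite networks. We use random networks with given expected degrees \cite{CLV}, in which distinct nodes are linked independently with probability $D\kappa_n\kappa_m/\sum_j\kappa_j\le1$. We assume that the $\kappa_n$ are bounded away from zero and that $\kappa_{\max}\ln N/D\to0$. We also assume that their empirical distribution converges, together with its second moment, to a law without atoms. Let $k(u)$ be the profile of this law and $U(\kappa)$ the label of the value $\kappa$. The matrix $C$ is built from the actual degrees by Eq.~(\ref{C}), with $g$ fixed. We claim that for every continuous $Z$ with $0\le Z(\kappa)\le B\kappa$, where $B$ is a constant,
\begin{equation}
\max_n\Big|\sum_m\frac{C_{nm}}{k_n}Z(\kappa_m)-[T(Z\circ k)](U(\kappa_n))\Big|\to0
\label{limit}
\end{equation}
in probability.

To see this, take deterministic numbers $0\le y_m\le B\kappa_m$. The sum $\sum_ma_{nm}y_m$ has independent terms bounded by $B\kappa_{\max}$, and its variance is $O(D\kappa_n\kappa_{\max})$. By Bernstein's inequality, it deviates from its mean by more than $\eta D\kappa_n$ with probability at most $2\exp(-c_\eta D/\kappa_{\max})=o(1/N)$. The mean is $D\kappa_n[\sum_m\kappa_my_m/\sum_m\kappa_m+o(1)]$, since $\kappa_{\max}^2=o(N)$.

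The choice $y_m=1$ gives $k_n=D\kappa_n[1+o(1)]$ uniformly in $n$. With probability tending to one, the actual and expected degrees are then ordered alike for all pairs with $|\ln(\kappa_m/\kappa_n)|\ge\eta$. Thus $\sum_ms_{nm}Z(\kappa_m)$ lies between the two sums obtained with
\begin{equation*}
y_m=Z(\kappa_m)\big[1-g+2g\,{\bf 1}(\kappa_m>e^{\pm\eta}\kappa_n)\big].
\end{equation*}
The ratio $\sum_{\kappa_m>\kappa}\kappa_mZ(\kappa_m)/\sum_m\kappa_m$ converges to $\int_0^{U(\kappa)}Z(k(u))\,du$. The convergence is uniform in $\kappa$, because these functions are monotonic and the limit is continuous. The limit is also uniformly continuous in $\ln\kappa$. Letting $\eta\to0$ gives the numerator of Eq.~(\ref{T}), and $Z=1$ gives its denominator. This proves Eq.~(\ref{limit}).

Now choose $Z(\kappa)=\kappa\phi(U(\kappa))$. Equation~(\ref{limit}) gives $\sum_mC_{nm}Z(\kappa_m)=D\Lambda Z(\kappa_n)[1+o(1)]$ uniformly in $n$. The largest eigenvalue $\lambda$ of $C$ lies between the smallest and the largest of the ratios $\sum_mC_{nm}Z(\kappa_m)/Z(\kappa_n)$. {\em Hence $\lambda/D\to\Lambda$ in probability.}

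For Lorentzian frequencies of half-width $\Delta$ and bounded $\kappa_n$, we can follow the oscillators themselves. Use the coupling $\varepsilon/D$ in Eq.~(\ref{model}). Draw the initial phases independently from a Poisson kernel with any mean $z_0\in(0,1)$, however small. Equation~(\ref{cont}) then reduces exactly to \cite{OA}
\begin{equation}
\partial_tz=-\Delta z+\tfrac12\varepsilon k\,(1-z^2)\,Tz ,
\label{oa}
\end{equation}
and $\alpha=2\Delta$. This flow preserves the range $0\le z\le1$ and the pointwise order, and its stationary points in that range are the solutions of Eq.~(\ref{self}). The solution starting from $z=1$ decreases to a stationary point, which must be zero if $\varepsilon\le\varepsilon_c$. If $\varepsilon>\varepsilon_c$, take $\eta$ so small that $\eta k\phi\le z_0$ and $\varepsilon[1-(\eta k\phi)^2]>\varepsilon_c$. The solution starting from $\eta k\phi$ then increases to a positive stationary point. By uniqueness the two limits coincide, and the solution starting from $z_0$ is trapped between them.

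To transfer this to Eq.~(\ref{model}), let $\bar\theta_n$ have the same frequency and initial phase as $\theta_n$, but be driven by the deterministic field $\varepsilon\kappa_nh(U(\kappa_n),t)$. Given the network, the $\bar\theta_n$ are independent, and the mean of $e^{i\bar\theta_n}$ is a continuous function $Z_t(\kappa_n)\in[0,1]$ with $Z_t\circ k=z(\cdot,t)$. The sum $\sum_mC_{nm}e^{i\bar\theta_m}/k_n$ has variance at most $e^{|L|}/k_n$. By Eq.~(\ref{limit}), its mean approaches $h(U(\kappa_n),t)$ uniformly in $n$. On any fixed time interval, $d(t)=\max_n\mathbb E|\theta_n-\bar\theta_n|$ therefore satisfies
\begin{equation*}
d(t)\le\frac{2\varepsilon\max_nk_n}{D}\int_0^td(t')\,dt'+o(1),
\end{equation*}
and $d(t)\to0$ by Gronwall's inequality. This is the standard coupling argument of Ref.~\cite{SZNITMAN}. It follows that
\begin{equation}
\lim_{t\to\infty}\lim_{N\to\infty}\frac{|\sum_nk_ne^{i\theta_n(t)}|}{\sum_nk_n}
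=\begin{cases}0,&\varepsilon\le\varepsilon_c,\\ R,&\varepsilon>\varepsilon_c,\end{cases}
\label{dyn}
\end{equation}
where the inner limit is in probability and $R$ solves Eq.~(\ref{balance}).

We close with two remarks. First, the results concern the limit of large size and large degrees, taken before $g\to1$, and they do not cover sparse networks. For general $\rho$, stability means the absence of growing modes, as in Ref.~\cite{MS}. Nonlinear attraction has been proved only in the setting of Eq.~(\ref{dyn}). Uniqueness and optimality refer to in-phase states.

Second, Ref.~\cite{WGLL} suggested that the gradient helps on any network, but some assumption on the degree correlations is necessary. Take three groups of $2n$, $n$ and $2n$ nodes, with $n\ge4$. Make the first group a clique, and join each node of the second group to all nodes of the other two. The degrees are $3n-1$, $4n$ and $n$. Only the rows of $C$ in the first group depend on $g$. They draw from the second group a fraction $p$ of their input, and $p$ increases with $g$. The matrix is diagonally similar to a symmetric one, and its leading eigenvector is constant on each group. Eliminating the three components gives
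\begin{equation*}
\frac{\lambda}{3n-1}+p\,[1-f(\lambda)]=1,\qquad f(\lambda)=\frac{2n\lambda}{\lambda^2-2n^2},
\end{equation*}
with $\lambda>\sqrt2\,n$. The function $f$ decreases, and $f(3n-1)<1$ for $n\ge4$. This forces $\lambda<3n-1$ and hence $f(\lambda)<1$. The left-hand side then increases with both $\lambda$ and $p$, so $\lambda$ decreases with $g$. On these dense networks the gradient {\em delays} the onset $\alpha/\lambda$ throughout $-1<g<1$.

In summary, on large uncorrelated networks the gradient model reduces to one scalar differential equation. From it we have shown that: 1) the critical coupling is given by Eq.~(\ref{main}), and the MF estimate can exceed it by an unbounded factor; 2) the in-phase state is unique, has no growing mode, and gains coherence everywhere as the gradient increases; 3) for $g\ge0$, every mean-preserving spread of the degrees advances the onset; and 4) at equal cost and contrast, the earliest onset is reached by the two-level weighting of Eq.~(\ref{best}).

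\end{document}
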